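\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\title{The dimension of the boundary in Jackiw--Teitelboim gravity at finite cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Ferrari proposed a formulation of Jackiw--Teitelboim gravity at finite cutoff as a random metric of constant curvature on the disk, whose conformal factor has a log-correlated Gaussian field as boundary value. He predicted that, for matter central charge $c\leq 0$, the boundary is a self-overlapping curve of Hausdorff dimension $2/(1+\sqrt{c/(c-24)})$, whatever the sign of the curvature. In this paper we prove this prediction for all $c\leq0$. This includes pure gravity $c=0$, where the underlying multiplicative chaos is critical. Almost surely, the formula holds for all curvatures at once, both for the intrinsic distance and for the curve developed in the plane, the hyperbolic plane or the sphere. As a consequence, the boundary of Ang's scaling limit of random rectilinear disks has dimension two. The main point is to bound the overlaps of the boundary. This is done by a Gaussian transversality estimate in the flat case, and by a deterministic induction on scales in the curved cases.
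\end{abstract}

\maketitle

\section{Introduction}

Jackiw--Teitelboim gravity (JT gravity for short) is the model of two-dimensional quantum gravity in which the curvature is frozen and only the boundary fluctuates. On the unit disk $\D$, its partition function is the formal path integral
\begin{equation}\label{path}
Z=\int e^{-\Lambda\,{\rm Area}(g)}\,Dg
\end{equation}
over the metrics of constant curvature $K$ with prescribed boundary length. Most of the literature deals with $K<0$ and a boundary sent to infinity. The theory is said to be at \emph{finite cutoff} when the boundary stays at finite distance.

Ferrari \cite{F1,F2} gave a probabilistic interpretation of \eqref{path} at finite cutoff, with conformal matter of central charge $c$. Write $g=e^{2\Sigma}|\dd z|^2$. The curvature constraint leaves the boundary value of $\Sigma$ as the degree of freedom, and the conformal anomaly makes it a log-correlated field on $\T=\partial\D$. Concretely, let $(N_n)_{n\geq1}$ be independent standard complex Gaussians, with $\E|N_n|^2=1$, and set
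\begin{equation}\label{defG}
G(z)=\sum_{n\geq1}\frac{N_n}{\sqrt n}z^n,\qquad X={\rm Re}\,G,\qquad \beta=\sqrt{\frac{24}{24-c}},\qquad F(z)=\int_0^ze^{\beta G(\zeta)}\dd\zeta .
\end{equation}
The flat random metric is $e^{2\beta X}|\dd z|^2=|F'|^2|\dd z|^2$. In the notations of \cite{F1}, $\check\phi=2X$ and $Q=2/\beta$. The function $F'$ is known as the holomorphic multiplicative chaos \cite{SW,NPS}, and it is critical when $c=0$, i.e.\ $\beta=1$. The curved metrics are the solutions of the Liouville equation with the same boundary value.

From a scaling argument on \eqref{path}, Ferrari predicted that for $c\leq0$ the boundary has Hausdorff dimension $1/\nu$, where
\begin{equation}\label{nu}
\nu=\frac12\Big(1+\sqrt{\frac{c}{c-24}}\Big)=\frac{1+\sqrt{1-\beta^2}}2 .
\end{equation}
He also predicted that this value is the same in negative, zero and positive curvature, and that $c=0$ is a barrier for the model. Our purpose is to prove these statements. We do so for the following class of metrics.

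\begin{definition}[\textbf{JT metrics}]\label{defJT}
A JT metric is a smooth metric $g=e^{2\Sigma}|\dd z|^2$ on $\D$, of constant curvature $K\in\R$, together with a closed set $S\subset\T$, such that $v:=\Sigma-\beta X$ extends continuously to $\overline\D\setminus S$ and is of class $C^2$ along $\T\setminus S$.
\end{definition}

The basic example is $S=\emptyset$ and $v|_\T=0$, see Remark \ref{existence}. The extra freedom accounts for the zero mode of the field and for the logarithmic singularities created by marked boundary points. The data $K,S,v$ may depend on $X$ in an arbitrary way.

Let $\mathbb M_K$ be the complete simply connected surface of curvature $K$. A JT metric has a \emph{developing map} $f:\D\to\mathbb M_K$, that is an orientation preserving local isometry. We denote by $\iota$ the inclusion of $\D$ in the metric completion of $(\D,g)$, and by $\dim$ the Hausdorff dimension. Our main result is the following.

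\begin{theorem}[\textbf{Dimension of the boundary}]\label{main}
Let $c\leq0$. Almost surely, the following holds for every JT metric. The maps $\iota$ and $f$ extend continuously to $\overline\D\setminus S$, and for every closed arc $I\subset\T\setminus S$ of positive length
\[
\dim f(I)=\dim\iota(I)=\frac1\nu .
\]
The Minkowski dimensions of $f(I)$ and $\iota(I)$ exist and have the same value.
\end{theorem}

This is a special case of a KPZ relation. Let
\[
\xi(p)=p-\frac{\beta^2p^2}4 .
\]
For $\beta\leq1$, this function is increasing on $[0,2]$ and $\xi(1/\nu)=1$.

\begin{theorem}[\textbf{KPZ relation}]\label{kpz}
Let $c\leq0$, let $E\subset\T$ be a deterministic Borel set and let $d\in[0,1/\nu]$ solve $\xi(d)=\dim E$. Almost surely, for every JT metric with $S\cap E=\emptyset$,
\[
\dim f(E)=\dim\iota(E)=d .
\]
\end{theorem}

Two complements are given in Section \ref{sec:special}:
\begin{itemize}
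\item The surface that Ang \cite{Ang} obtained as the scaling limit of Boltzmann rectilinear disks has a boundary of dimension $2$ (Corollary \ref{corAng}).
\item For $0<c<24$, the map $F$ is unbounded near every point of $\T$, so the condition $c\leq0$ is sharp (Proposition \ref{barrier}).
\end{itemize}

Since these are almost sure statements, they remain true under any law that is absolutely continuous with respect to that of $X$. They concern the continuum surfaces. We do not construct the weights that enter \eqref{path} for $K\neq0$, and we do not prove the lattice versions of the conjecture stated in \cite{F2}.

\subsection{Overview of the proof of Theorem \ref{main}}
The map $f$ decreases distances. We therefore need an upper bound for $\iota$ and a lower bound for $f$. There are three steps.

\medskip
\noindent (a) \emph{Lengths of rays.} For $c=0$ the total length of a radius is a barely convergent sum over scales, and it has to be controlled for all radii at once. We estimate an area integral by a Brownian computation, and subharmonicity turns it into a pointwise bound. The diameter of the flat disk then has all moments of order less than $2$, and the upper bounds follow (Section \ref{sec:upper}).

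\medskip
\noindent (b) \emph{Transversality.} In the usual KPZ relation, the size of an arc is the integral of a positive density. Here $F(y)-F(x)$ is an oscillating integral, which can vanish. We perturb $G$ by a polynomial that is sharply peaked at the top of the hyperbolic geodesic from $x$ to $y$. Since $F'$ has no zeros, Laplace's method bounds the derivative of $F(y)-F(x)$ in this direction from below. We deduce that $F$ is nearly injective on a large set of thick points (Section \ref{sec:trans}).

\medskip
\noindent (c) \emph{Curvature.} On a short arc, $f$ is close to a similar copy of $F$. The error is too large to compare the two maps at all smaller scales, but it is negligible between the scales $r$ and $r^{5/4}$. Near injectivity passes to $f$ in each such window, and the losses form a geometric series (Section \ref{sec:curved}). This step is deterministic, which explains why all JT metrics are treated at once.

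\subsection{Related works and future directions}
A model of JT gravity based on self-avoiding loops was studied by Stanford and Yang \cite{SY}. On the discrete side of Ferrari's proposal, Budd \cite{Budd} enumerated a family of flat disks, and Ang \cite{Ang} proved the convergence of a related ensemble to the theory with $c=0$. This convergence is that of the conformal factor away from the fractal boundary. Ang also reports work in progress by Budd and Curien on metric scaling limits, which we have not seen. Duplantier, Gayrard and Saksman \cite{DGS} computed the integral means spectrum of $F$ for $\beta=1$ and showed that $F$ is not injective. We know of no earlier proof of \eqref{nu} for the developed boundary, for any $c$ or $K$.

Boundary continuity for a half-disk version of the flat model with $c=0$ is stated in \cite{Ang}, with a proof deferred to a companion paper. Its analogue for branching random walks is due to A\"id\'ekon, Hu and Shi \cite{AHS}. We do not claim this qualitative statement as new. We need a version with sharp moments, and our proof follows their idea of bounding the time that a ray spends at each level.

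KPZ relations for positive chaos go back to \cite{BS,DS,RV11}, and Jin \cite{Jin} proved one for cascade processes with values in $\R^2$. We borrow three further ideas. Bounding dimensions by counting the arcs sent into a small ball is due to Kaufman \cite{Kau}. Derivatives along the Gaussian field were used for the density of imaginary chaos by Aru, Jego and Junnila \cite{AJJ}. Treating a nonlinear map window by window is in the spirit of Hochman and Shmerkin \cite{HS}.

Two questions are not addressed here. The first is whether the boundary has zero area for $c=0$. The second is whether its Minkowski content is the quantum length of \cite{F1}.

\section{Background on the Gaussian field}\label{sec:background}

In this section we fix the notations and gather the standard facts on $G$ that we use.

\subsection{Notations}
The letter $C$ stands for constants that may change from line to line, and $|J|$ is the length of an arc $J$. For $x\in\T$, $t\geq0$ and $z\in\D$ we set
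\[
x_t=(1-e^{-t})x,\qquad t(z)=\log\frac1{1-|z|},\qquad a(z)=(1-|z|)|F'(z)|,\qquad \dd\omega=\frac{\dd^2z}{(1-|z|)^2}.
\]
The \emph{flat length} of a path is $\int|F'||\dd z|$. The radius $[0,x)$ thus has flat length $\int_0^\infty a(x_t)\dd t$. Let $B_z$ be the Euclidean disk of centre $z$ and radius $(1-|z|)/10$. Since $|F'|^p$ is subharmonic, for $p>0$
\begin{equation}\label{submean}
a(z)^p\leq C\int_{B_z}a^p\,\dd\omega .
\end{equation}

\subsection{Gaussian tools}
One has $\E[G(z)\overline{G(w)}]=-\log(1-z\bar w)$ and $\E[G(z)G(w)]=0$. For $w\in\overline\D$ let $k_w(z)=-\frac12\log(1-z\bar w)$, so that $\E[X(z)X(w)]={\rm Re}\,k_w(z)$ and
\begin{equation}\label{variance}
{\rm Var}\big(X(z)-X(w)\big)=\frac12\log\frac{|1-z\bar w|^2}{(1-|z|^2)(1-|w|^2)} .
\end{equation}
We will use four facts.

\begin{itemize}
\item[(G1)] If $\varphi$ is a M\"obius automorphism of $\D$, then $G\circ\varphi-G(\varphi(0))$ has the law of $G$. This is read from the covariance.
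\item[(G2)] The supremum of $(1-|z|)|G'(z)|$ over a hyperbolic ball of fixed radius has a Gaussian tail, uniformly in the centre. This follows from (G1) and Fernique's theorem.
\item[(G3)] For $\lambda\in\R$ and $w\in\D$, $\E e^{\lambda X(w)}=(1-|w|^2)^{-\lambda^2/4}$. Weighting $\P$ by $e^{\lambda X(w)}$ and normalising shifts $G$ by $\lambda k_w$ (Girsanov transform).
\item[(G4)] Let $\psi=\sum_{n\geq1}\psi_nz^n\neq0$ with $\|\psi\|^2:=\sum n|\psi_n|^2=\pi^{-1}\int_\D|\psi'|^2<\infty$. Then $G=G^\perp+W\psi$, where $W$ is independent of $G^\perp$ and has density $\pi^{-1}\|\psi\|^2e^{-\|\psi\|^2|w|^2}$ on $\C$.
\end{itemize}

\subsection{Thick points}
We recall a result of Kahane \cite{Kah}, see also \cite[Section 2]{RV14} and \cite{Ber}. Let $\sigma$ be a probability measure on $\T$ with $\sigma(J)\leq C|J|^s$ for all arcs $J$, and let $\lambda^2/4<s$. The boundary value of $\lambda X$ has covariance $\frac{\lambda^2}2\log\frac1{|x-y|}$. Its multiplicative chaos $\mu$ with respect to $\sigma$ is almost surely non-zero, and gives no mass to sets of dimension less than $s-\lambda^2/4$. Moreover, for measurable $\Psi\geq0$,
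\begin{equation}\label{rooted}
\E\int\Psi(G,x)\,\mu(\dd x)=\int\E\,\Psi(G+\lambda k_x,x)\,\sigma(\dd x).
\end{equation}
We write $\P^x$ for the law of $G+\lambda k_x$.

\begin{lemma}\label{thick}
Let $E\subset\T$ be a Borel set with $\dim E>\lambda^2/4$. Consider a measurable property of the pair $(G,x)$ which holds $\P^x$-almost surely for each $x\in\T$. Then, $\P$-almost surely, the set of $x\in E$ having this property has dimension at least $\dim E-\lambda^2/4$.
\end{lemma}

\begin{proof}
For $\lambda^2/4<s<\dim E$, Frostman's lemma gives a measure $\sigma$ as above, supported by a compact subset of $E$. By \eqref{rooted}, $\mu$ is almost surely carried by the set in question. Let $s$ increase to $\dim E$.
\end{proof}

\section{Lengths of rays and upper bounds}\label{sec:upper}

In this section we prove that the boundary is a curve and we bound its dimension from above. Until the end of Section \ref{sec:curved}, we assume that $\beta\leq1$.

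\subsection{A uniform estimate on radii}

\begin{proposition}\label{rays}
The following holds.

\noindent 1) Almost surely, $\sup_{x\in\T}\int_0^\infty a(x_t)^\eta\dd t<\infty$ for all $\eta\in(0,1]$.

\noindent 2) The variable $L=\sup_{x\in\T}\int_0^\infty a(x_t)\dd t$ satisfies $\E L^p<\infty$ for $0<p<2$.

\noindent 3) Almost surely, $\int_\D a^p\dd\omega<\infty$ for all $p>1/\nu$, and $a(z)\to0$ as $|z|\to1$.
\end{proposition}

Let $a_1(z)=(1-|z|)e^{X(z)}$ be the function $a$ of the critical case, so that $a\leq a_1^\beta$. Fix $\delta\in(0,1/2]$. For $z=x_T$ and $A\geq e$, define
\[
R(z)=\int_0^Ta_1(x_t)^\delta\dd t,\qquad \mc B_A(z)=\{a_1(x_t)\leq A\text{ for all }0\leq t\leq T-1\}.
\]
The proof rests on the next lemma.

\begin{lemma}\label{kac}
For each integer $m\geq0$ there is $C$ such that for all $A\geq e$
\[
\E\int_\D a_1(z)^{2+\delta}R(z)^m\,\mathbf 1_{\mc B_A(z)}\,\dd\omega(z)\leq CA^{(m+1)\delta}\log A .
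\]
\end{lemma}

\begin{proof}
In the coordinates $z=x_T$ we have $\dd\omega\leq e^T\dd T\,|\dd x|$, and by rotation invariance we can take $x=1$. By (G3), $\E a_1(x_T)^2\leq e^{-T}$. Weighting by $a_1(x_T)^2$ shifts $X(x_t)$, for $t\leq T$, by an amount in $[t-\log2,t]$. Set $Y(t)=X(1-e^{-t})$ and $\kappa=\log(2A)$. Expanding $R^m$, we bound the left-hand side by
\begin{equation}\label{simplex}
C\int_{0\leq t_1\leq\dots\leq t_{m+1}}\E\Big[e^{\delta\sum_iY(t_i)};\ Y\leq\kappa\text{ on }[0,T-1]\Big]\dd t_1\cdots\dd t_{m+1},\qquad T:=t_{m+1}.
\end{equation}

We now compare $Y$ with a Brownian motion $B$ of variance $t/2$. Let $s_n=\sum_{j\leq n}1/j$, and realise ${\rm Re}\,N_n/\sqrt n$ as $B(s_n)-B(s_{n-1})$. Put $n(s)=n$ on $(s_{n-1},s_n]$, so that $e^{s-1}\leq n(s)\leq e^s$. Then
\[
Y(t)-B(t)=\int_0^\infty\big((1-e^{-t})^{n(s)}-\mathbf 1_{s\leq t}\big)\dd B(s).
\]
The integrand is bounded in absolute value by $e^{s-t}$ for $s\leq t$ and by $\exp(-e^{s-t-1})$ for $s>t$. Hence $Y(t)-B(t)$ has bounded variance. The oscillations of $B$ and $Y$ on unit intervals have uniform Gaussian tails, by (G2) in the case of $Y$. With $T'=\max(T-1,0)$, the variable
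\[
D=\sup_{[0,T]}|Y-B|+\sup_{[T',T]}|B-B(T')|
\]
therefore satisfies $\P(D>u)\leq C(1+T)e^{-u^2/C}$. On the event appearing in \eqref{simplex}, we have $B\leq\kappa+D$ and $Y\leq\kappa+2D$ on $[0,T]$.

Take $u=\log^{2/3}(e+T)$. The contribution of $\{D>u\}$ to the expectation in \eqref{simplex} is at most $e^{(m+1)\delta\kappa}\E[e^{2(m+1)\delta D};D>u]$. The last factor decays faster than any power of $T$, so it is integrable in \eqref{simplex}. With $Z=\kappa+u-B$, the contribution of $\{D\leq u\}$ is at most
\begin{equation}\label{killed}
e^{(m+1)\delta(\kappa+2u)}\,\E\Big[e^{-\delta\sum_iZ(t_i)};\ Z\geq0\text{ on }[0,T]\Big].
\end{equation}
By the reflection principle, Brownian motion killed at $0$ has a transition density from $y$ to $y'$ bounded by $Cyy't^{-3/2}$. Thus
\[
\E_y\big[(1+Z(t))e^{-\delta Z(t)};\ Z\geq0\text{ on }[0,t]\big]\leq C(1+y)(1+t)^{-3/2}.
\]
By the Markov property, and with $t_0=0$, the expectation in \eqref{killed} is at most $C(1+\kappa+u)\prod_i(1+t_i-t_{i-1})^{-3/2}$. Finally
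\[
(1+u)e^{2(m+1)\delta u}\leq C(1+T)^{1/4}\leq C\prod_i(1+t_i-t_{i-1})^{1/4}.
\]
So \eqref{killed} is at most $C\kappa e^{(m+1)\delta\kappa}\prod_i(1+t_i-t_{i-1})^{-5/4}$, which is integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rays}]
If $\sup_\D a_1>A$, pick a point $z$ of least modulus with $a_1(z)=A$. The event $\mc B_A(z')$ then holds for all $z'\in B_z$, and \eqref{submean} gives $A^{2+\delta}\leq C\int a_1^{2+\delta}\mathbf 1_{\mc B_A}\dd\omega$. By Lemma \ref{kac} with $m=0$,
\begin{equation}\label{bloch}
\P(\sup a_1>A)\leq CA^{-2}\log A .
\end{equation}
On $\{\sup a_1\leq A\}$ all the events $\mc B_A(z)$ hold. It follows that $\int a_1^{2+\delta}\dd\omega<\infty$ almost surely. Fix $m$ with $m\delta\geq2(2+\delta)$. By \eqref{bloch}, Lemma \ref{kac} and Markov's inequality, the event
\[
\Omega_A=\Big\{\sup a_1\leq A,\ \int_\D a_1^{2+\delta}R^m\dd\omega\leq A^{2+(m+1)\delta}\Big\}
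\]
has probability at least $1-CA^{-2}\log A$.

Let $|z|\geq1/2$. For $z'\in B_z$, $R(z')$ is comparable, up to absolute constants, to
\[
\int_0^1(1-s|z|)^{\delta-1}\big|e^{G(sz')}\big|^\delta\dd s .
\]
This function of $z'$ has a subharmonic logarithm, as does any integral of such functions. The mean value inequality then gives $a_1(z)^{2+\delta}R(z)^m\leq C\int_{B_z}a_1^{2+\delta}R^m\dd\omega$.

We now work on $\Omega_A$ and fix any $x\in\T$. Put $q(t)=a_1(x_t)/A\leq1$ and $\varrho(t)=R(x_t)/A^\delta$, so that $\varrho'=q^\delta$. For $t\geq1$ we have just shown that $q^{2+\delta}\varrho^m\leq C$, hence $q^\delta\leq C\min(1,\varrho^{-2})$. Therefore
\[
\int_0^\infty q^{2\delta}\dd t\leq1+C\int_0^\infty\min(1,\varrho^{-2})\dd\varrho\leq C .
\]
In other words, $\sup_x\int_0^\infty a_1(x_t)^{2\delta}\dd t\leq CA^{2\delta}$ on $\Omega_A$. Since $a\leq a_1^\beta$, the choice $\delta=\beta\eta/2$ proves 1). For $\eta=1$ it gives $\P(L>CA)\leq CA^{-2}\log A$, which proves 2).

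The integral in 3) is finite for $p$ slightly larger than $1/\nu$. We have seen this for $\beta=1$, and for $\beta<1$ it follows from $\E a(z)^p\leq(1-|z|)^{\xi(p)}$. By \eqref{submean}, $a$ then tends to $0$ at the boundary, and larger values of $p$ follow.
\end{proof}

\subsection{Continuity and Minkowski dimension}

\begin{proposition}\label{mink}
Almost surely, $F$ extends continuously to $\overline\D$. For every JT metric, $\iota$ and $f$ extend continuously to $\overline\D\setminus S$, and $\iota(I)$ has upper Minkowski dimension at most $1/\nu$ for every closed arc $I\subset\T\setminus S$.
\end{proposition}

\begin{proof}
By Proposition \ref{rays}, for each $\eta\in(0,1)$ there is a random $C$ such that
\begin{equation}\label{tail}
\int_T^\infty a(x_t)\dd t\leq C\sup_{t\geq T}a(x_t)^{1-\eta}\qquad\text{for all }x\in\T,\ T\geq0,
\end{equation}
and the right-hand side tends to $0$ as $T\to\infty$, uniformly in $x$. On a compact subset of $\overline\D\setminus S$, $v$ is bounded, so $g$-lengths and flat lengths are comparable. Hence $z\mapsto\iota(sz)$ converges locally uniformly on $\overline\D\setminus S$ as $s\to1$. The map $f$ extends to a $1$-Lipschitz map on the completion. This proves the continuity statements, $F$ being the case $v=0$.

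For a dyadic arc $J$ of generation $n\geq0$, let $Q_J=\{x_t: x\in J,\ n\log2\leq t\leq(n+1)\log2\}$ and $a_J=\sup_{Q_J}a$. For $p>1/\nu$, \eqref{submean} and Proposition \ref{rays} give $\sum_Ja_J^p<\infty$. For $0<h<1$, at most $Ch^{-p}$ arcs therefore satisfy $a_J>h$.

Given $x\in I$, take the smallest of these arcs that contains $x$, and let $J'$ be its child containing $x$. Then $a\leq h$ on $Q_{J'}$ and on the part of the radius that joins $Q_{J'}$ to $x$. By \eqref{tail}, $\iota(x)$ is within distance $Ch^{1-\eta}$ of every point of $Q_{J'}$. So $\iota(I)$ is covered by $Ch^{-p}$ balls of radius $Ch^{1-\eta}$. Let $p\to1/\nu$ and $\eta\to0$.
\end{proof}

\begin{remark}\label{existence}
Let $P$ be the harmonic extension from $\T$. Since $F$ is continuous, the Green potential of $|F'|^2$ is $U_0=\frac14(P[|F|^2]-|F|^2)$, and it tends to $0$ at $\T$. The curvature equation reads
\begin{equation}\label{liouville}
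-\Delta v=Ke^{2v}|F'|^2 .
\end{equation}
For $K\leq0$, $KU_0$ is a subsolution and $0$ a supersolution. For $K>0$ with $2eK\sup U_0\leq1$, $0$ is a subsolution and $eKU_0$ a supersolution. In both cases there is thus a JT metric with $S=\emptyset$ and $v|_\T=0$.
\end{remark}

\subsection{Upper bound in the KPZ relation}

\begin{proposition}\label{upper}
In the setting of Theorem \ref{kpz}, almost surely $\dim\iota(E)\leq d$ for every JT metric with $S\cap E=\emptyset$.
\end{proposition}

\begin{proof}
An arc $J$ with $|J|\leq1$ and midpoint $y$ is the image of the half-circle $\{\zeta\in\T:{\rm Re}\,\zeta\geq0\}$ under $\varphi(\zeta)=y\frac{s+\zeta}{1+s\zeta}$, for some $s\in(0,1)$ with $1-s\asymp|J|$. Let $L(J)$ be the supremum, over this half-circle, of the flat lengths of the rays $\varphi([0,\zeta))$. With $w=sy$ and $\tilde X=X\circ\varphi-X(w)$,
\[
|(F\circ\varphi)'(\zeta)|=\frac{1-s^2}{|1+s\zeta|^2}\,e^{\beta X(w)}e^{\beta\tilde X(\zeta)} .
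\]
By (G1), $\tilde X$ has the law of $X$. By (G3), weighting by $e^{p\beta X(w)}$ shifts it by $\frac{p\beta}2\log|1+s\zeta|$. Since $1\leq|1+s\zeta|\leq2$ when ${\rm Re}\,\zeta\geq0$, we get for $0<p<2$
\begin{equation}\label{moment}
\E L(J)^p\leq C(1-s^2)^{\xi(p)}\,\E L^p\leq C|J|^{\xi(p)} .
\end{equation}

If $d=2$, the result follows from Proposition \ref{mink}. Otherwise take $p\in(d,2)$. For each $n$, cover $E$ by arcs $J_{n,i}$ with $\sum_i|J_{n,i}|^{\xi(p)}\leq2^{-n}$. By \eqref{moment}, almost surely $\sum_iL(J_{n,i})^p\to0$. Let $I\subset\T\setminus S$ be a closed arc. For large $n$, the arcs $J_{n,i}$ that meet $I$ satisfy ${\rm diam}\,\iota(J_{n,i})\leq CL(J_{n,i})$. Hence $\dim\iota(E\cap I)\leq p$. Countably many such arcs $I$ cover $E$, and we let $p$ decrease to $d$.
\end{proof}

\section{Transversality in the flat disk}\label{sec:trans}

In this section we show that $F$ is nearly injective on a set of thick points. The result is Proposition \ref{inj}. We fix $p\in(0,2)$ and set
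\[
\lambda=\beta p,\qquad H=1-\frac{\beta\lambda}2\in(0,1).
\]
We also fix $\eps\in(0,H/4]$. Two identities will be used:
\begin{equation}\label{exponents}
\frac{\lambda^2}4+pH=\xi(p),\qquad \frac{\lambda^2}4+2H=1+(1-\beta^2)+\beta^2\Big(1-\frac p2\Big)^2\geq1 .
\end{equation}

\subsection{Regular points}
For distinct $x,y\in\T$ with $|x-y|\leq1$, let $z_{xy}$ be the point closest to $0$ on the hyperbolic geodesic from $x$ to $y$. Then $|z_{xy}|\geq1/2$ and $1-|z_{xy}|\asymp|x-y|$. On the half of the geodesic that ends at $x$, $1-|z|$ is comparable to the arc length to $x$. We set
\[
\Gamma_x=\{z\in\D:|z-x|<C_0(1-|z|)\},
\]
which is a convex set. The absolute constant $C_0$ is taken large. In particular $\Gamma_x$ contains all points within hyperbolic distance $2$ of these half-geodesics.

\begin{definition}
For an integer $M\geq1$, a point $x\in\T$ is $M$-regular if
\begin{align}
M^{-1}(1-|z|)^{H+\eps}\leq a(z)&\leq M(1-|z|)^{H-\eps}&&\text{for }z\in\Gamma_x,\label{R1}\\
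(1-|z|)|G'(z)|&\leq M(1+t(z))^{1/4}&&\text{for }z\in\Gamma_x,\label{R2}\\
\int_{\D\cap\{|\zeta-x|<r\}}(1-|\zeta|)|F'(\zeta)|^2\dd^2\zeta&\leq Mr^{1+H}&&\text{for }r>0.\label{R3}
\end{align}
\end{definition}

These conditions are closed in $(G,x)$. By \eqref{R1}, $F$ has a limit $F(x)$ in $\Gamma_x$, which is continuous in $(G,x)$ on this closed set, and $|F(z)-F(x)|\leq CM(1-|z|)^{H-\eps}$ on $\Gamma_x$. In particular the events considered below are measurable.

\begin{lemma}\label{regular}
For each $x\in\T$, $\P^x$-almost surely $x$ is $M$-regular for some $M$.
\end{lemma}

\begin{proof}
The sets $\Gamma_x\cap\{n\leq t(z)\leq n+1\}$ have bounded hyperbolic diameter. By (G2) and the Borel--Cantelli lemma, \eqref{R2} holds under $\P$ for some $M$. It also holds under $\P^x$, because $(1-|z|)|k_x'(z)|\leq1/2$.

Since ${\rm Var}\,X(x_n)\leq n/2$, we have $X(x_n)=o(n)$ under $\P$. By \eqref{R2}, $X(z)=o(t(z))$ in $\Gamma_x$. Moreover ${\rm Re}\,k_x(z)=t(z)/2+O(1)$ there. Under $\P^x$ we thus get $\log a(z)=-Ht(z)+o(t(z))$, which gives \eqref{R1}.

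For $r<1$, $z=(1-r)x$ and $|\zeta-x|<r$, \eqref{variance} and $\beta\leq1$ give $\E|F'(\zeta)/F'(z)|^2\leq Cr/(1-|\zeta|)$. The integral in \eqref{R3}, divided by $|F'(z)|^2$, therefore has expectation at most $Cr^3$ under $\P$. By the Borel--Cantelli lemma and $|F'(z)|=r^{o(1)}$, this integral is at most $r^{3-o(1)}$ as $r\to0$. The integral over all of $\D$ has finite expectation. Passing to $\P^x$ multiplies $|F'(\zeta)|^2$ by $|\zeta-x|^{2H-2}$. Summing over dyadic annuli, we obtain the bound $r^{1+2H-o(1)}$, which implies \eqref{R3}.
\end{proof}

\begin{proposition}[\textbf{Near injectivity}]\label{inj}
Let $V_{M,M'}$ be the set of $M$-regular points $x$ such that, for all $\rho\in(0,1)$, the set
\begin{equation}\label{preimage}
\{y\ M\text{-regular}:\ |y-x|\leq1/2,\ |F(y)-F(x)|\leq\rho^H\}
\end{equation}
can be covered by $M'\rho^{-50\eps}$ arcs of length $\rho$. For each $x\in\T$, $\P^x$-almost surely $x\in V_{M,M'}$ for some integers $M,M'$.
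\end{proposition}

\subsection{A small ball estimate}
The main input in the proof is the following lemma.

\begin{lemma}\label{smallball}
Let $\varphi$ be a M\"obius automorphism of $\D$ with $|\varphi(0)|\geq1/2$, let $\tau\in[1/2,1)$ and $0<\rho\leq r\leq1$. Put $b=(F\circ\varphi)'$ and consider the conditions
\begin{gather}
\int_{-1}^\tau|b|\leq\rho^{-2\eps}r^H,\qquad|b(0)|\geq\rho^{2\eps}r^H,\qquad\sup_{[-1/2,1/2]}\Big|\frac{b'}b\Big|\leq\log^{1/3}\frac1\rho,\label{A1}\\
\Big|\int_{-1}^\tau b\,\Big|\leq\rho^{H-2\eps}.\label{A2}
\end{gather}
There are $C$ and $\rho_0>0$, depending only on $\beta$ and $\eps$, such that for $\rho\leq\rho_0$ the probability that \eqref{A1} and \eqref{A2} both hold is at most $C\rho^{-38\eps}(\rho/r)^{2H}$. The same bound holds if $G$ is shifted by any deterministic holomorphic function.
\end{lemma}

\begin{proof}
Let $\zeta_0=\varphi^{-1}(0)$, so that $|\zeta_0|\geq1/2$, and define $\psi$ by
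\[
\psi(\varphi(\zeta))=\Big(1-\frac\zeta{\zeta_0}\Big)(1-\zeta^2)^N,\qquad N=\Big\lceil20\eps\log\frac1\rho\Big\rceil .
\]
Then $\psi(0)=0$. The polynomial $\psi\circ\varphi$ has degree $2N+1$. It is bounded by $3$ on $[-1,1]$ and by $3\cdot2^N$ on $\D$. By conformal invariance of the Dirichlet integral, for small $\rho$,
\[
\|\psi\|^2\leq9(2N+1)4^N\leq\rho^{-28\eps}.
\]

We claim that \eqref{A1} implies, for small $\rho$,
\begin{equation}\label{laplace}
\Big|\int_{-1}^\tau(\psi\circ\varphi)\,b\,\Big|\geq\rho^{3\eps}r^H .
\end{equation}
Indeed, with $\ell=2+\log^{1/3}(1/\rho)$, on $[-1/2,1/2]$ we have
\[
\Big|\Big(1-\frac\zeta{\zeta_0}\Big)\frac{b(\zeta)}{b(0)}-1\Big|\leq e^{\ell|\zeta|}-1 .
\]
As $\ell=o(\sqrt N)$, we have $\int_\R e^{-N\zeta^2}(e^{\ell|\zeta|}-1)\dd\zeta=o(N^{-1/2})$. The interval $[-1/2,1/2]$ thus contributes $b(0)\sqrt{\pi/N}\,(1+o(1))$ to the integral in \eqref{laplace}, with a uniform $o(1)$. The rest contributes at most $3(3/4)^N\rho^{-2\eps}r^H\leq3\rho^{3\eps}r^H$. Since $|b(0)|\geq\rho^{2\eps}r^H$, the claim follows.

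Write $G=G^\perp+W\psi$ as in (G4), and include the deterministic shift, if any, in $G^\perp$. We condition on $G^\perp$. Let $\mc W\subset\C$ be the set of values $w$ of $W$ for which \eqref{A1} and \eqref{A2} hold, and let $Z(w)$ be the corresponding value of $\int_{-1}^\tau b$. Changing $w$ into $w'$ multiplies $b$ by $e^{\beta(w'-w)\psi\circ\varphi}$. If $w,w'\in\mc W$ and $|w-w'|\leq\rho^{6\eps}$, a Taylor expansion and \eqref{laplace} give
\[
2\rho^{H-2\eps}\geq|Z(w')-Z(w)|\geq\beta\rho^{3\eps}r^H|w'-w|-C\rho^{-2\eps}r^H|w'-w|^2\geq\frac\beta2\rho^{3\eps}r^H|w'-w| .
\]
Tile $\C$ by squares of side $h=\rho^{6\eps}/2$. In each of them, $\mc W$ has diameter at most $C\rho^{-5\eps}(\rho/r)^H$, hence area at most $C\rho^{-10\eps}(\rho/r)^{2H}$. The sum over the squares of the maximum of the density of $W$ is at most $C(\|\psi\|^2+h^{-2})\leq C\rho^{-28\eps}$. Multiplying these two bounds ends the proof.
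\end{proof}

\subsection{Proof of Proposition \ref{inj}}
Fix $x$ and $M$, and divide $\T$ into arcs of length $\rho=2\pi2^{-n}$, with $n$ large in terms of $M$ and $\eps$. For such an arc $J$, let $\mc E_J$ be the event that $x$ is $M$-regular and that $J$ meets the set \eqref{preimage}. Let $y_J$ be the midpoint of $J$ and $r=|x-y_J|$. We may assume $r\leq1$. Discarding a bounded number of arcs, we may also assume that $r/\rho$ is larger than a large absolute constant.

Let $z_0=z_{xy_J}$, and let $\varphi$ be the automorphism of $\D$ sending $-1,0,1$ to $x,z_0,y_J$. Let $z_1=\varphi(\tau)$, $\tau\in[1/2,1)$, be the point with $1-|z_1|=\rho$. Suppose that $\mc E_J$ holds, and let $y\in J$ belong to \eqref{preimage}. Since $C_0$ is large,
\[
\varphi((-1,1/2])\subset\Gamma_x,\qquad\varphi([0,\tau])\subset\Gamma_y .
\]
By \eqref{R1}, $\int_{-1}^\tau|b|\leq CMr^{H-\eps}$ and $|b(0)|\geq a(z_0)\geq r^{H+\eps}/(CM)$. By \eqref{R2} and the formula $b'/b=\beta(G\circ\varphi)'+\varphi''/\varphi'$, we have $|b'/b|\leq CM\log^{1/4}(1/\rho)$ on $[-1/2,1/2]$. Finally,
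\[
\Big|\int_{-1}^\tau b\,\Big|=|F(z_1)-F(x)|\leq|F(z_1)-F(y)|+\rho^H\leq CM\rho^{H-\eps}.
\]
So \eqref{A1} and \eqref{A2} hold on $\mc E_J$.

We also use the fact that $J$ contains a thick point. Let $D=X(z_1)-X(z_0)$. Applying \eqref{R1} at $z_0$ and $z_1$ gives
\[
\beta D\geq(1-H)\log\frac r\rho-3\eps\log\frac1\rho\qquad\text{on }\mc E_J .
\]
Since $p(1-H)=\lambda^2/2$ and $p<2$, it follows that $\rho^{-6\eps}(\rho/r)^{\lambda^2/2}e^{\lambda D}\geq1$ on $\mc E_J$. Under $\P^x$, the Gaussian variable $D$ has a bounded mean, because $|z_0-x|\asymp|z_1-x|$. By \eqref{variance}, its variance is $\frac12\log(r/\rho)+O(1)$. Hence $\E^xe^{\lambda D}\leq C(r/\rho)^{\lambda^2/4}$.

Weighting by $e^{\lambda D}$ is one more deterministic shift of $G$, so Lemma \ref{smallball} applies to the weighted law. With \eqref{exponents}, we obtain
\[
\P^x(\mc E_J)\leq C\rho^{-44\eps}\Big(\frac\rho r\Big)^{\lambda^2/4+2H}\leq C\rho^{-44\eps}\,\frac\rho r .
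\]
The expected number of arcs $J$ for which $\mc E_J$ holds is therefore at most $C\rho^{-44\eps}\log(1/\rho)$. By Markov's inequality and the Borel--Cantelli lemma, this number is $\P^x$-almost surely at most $\rho^{-50\eps}$ for all large $n$. The set \eqref{preimage} increases with $\rho$, so the remaining values of $\rho$ only change the constant $M'$. We conclude with Lemma \ref{regular}. \qed

\section{Curved disks and proof of the main theorems}\label{sec:curved}

In this section we transfer Proposition \ref{inj} from $F$ to the developing map of an arbitrary JT metric. The two lemmas below are deterministic. They apply to any $G$ for which the conclusions of Proposition \ref{mink} hold.

\subsection{Comparison with the flat disk}
Fix a JT metric and $x_0\in\T\setminus S$. Near $f(x_0)$, we use a complex coordinate $w$ on $\mathbb M_K$ in which $f(x_0)=0$ and the length element is $|\dd w|/(1+K|w|^2/4)$. This chart is bi-Lipschitz near $0$, and $f$ is holomorphic in it.

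\begin{lemma}\label{compare}
There is an open arc $I\ni x_0$ with $|I|\leq1/2$ and, for each $M$, a constant $C$ such that all $M$-regular points $x,y\in I$ satisfy
\[
|F(x)-F(y)|\leq C|f(x)-f(y)|+C|x-y|^{5H/4}.
\]
\end{lemma}

\begin{proof}
Let $\mc O_\eta=\D\cap\{|z-x_0|<\eta\}$. Choose $\eta$ so small that $\overline{\mc O_{2\eta}}$ does not meet $S$, and that $f(\mc O_{2\eta})$ lies in the chart with $|K||f|^2\leq1$. The function $\Phi=\log(f'/F')$ is holomorphic on $\mc O_{2\eta}$, and
\[
{\rm Re}\,\Phi=v+\log(1+K|f|^2/4)
\]
is bounded there. Consequently
\begin{equation}\label{Phi}
|\Phi'|=|\nabla{\rm Re}\,\Phi|\leq|\nabla v|+C|F'| .
\end{equation}

Let $U$ be the Green potential in $\D$ of $Ke^{2v}|F'|^2\mathbf 1_{\mc O_{2\eta}}$. Since $|U|\leq CU_0$, it tends to $0$ at $\T$ by Remark \ref{existence}. By \eqref{liouville}, $v-U$ is harmonic in $\mc O_{2\eta}$. It is continuous up to $\T$, with $C^2$ boundary values. Its gradient is thus bounded on $\mc O_\eta$, as one sees by subtracting a Poisson integral and reflecting.

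Choose $I$ so short that the geodesics with endpoints in $I$ lie in $\mc O_\eta$. Let $x,y\in I$ be $M$-regular, let $z$ lie on the half of their geodesic that ends at $x$, and put $s=1-|z|$. Differentiating the Green function gives
\[
|\nabla U(z)|\leq C\int_\D\frac{(1-|\zeta|)|F'(\zeta)|^2}{|z-\zeta||1-z\bar\zeta|}\dd^2\zeta .
\]
By \eqref{R1}, the disk $B_z\subset\Gamma_x$ contributes at most $Cs^{2H-2\eps-1}\leq Cs^{H-1}$. Outside $B_z$ we have $|1-z\bar\zeta|\geq|z-\zeta|\geq(s+|\zeta-x|)/C$. By \eqref{R3} and $H<1$, this region contributes at most $C\sum_{j\geq0}(2^js)^{H-1}\leq Cs^{H-1}$. Inserting this and \eqref{R1} in \eqref{Phi}, we find
\[
|\Phi'(z)|\leq C(1-|z|)^{H/2-1}.
\]
The same bound holds on the other half of the geodesic.

It follows that $|\Phi-\Phi(z_{xy})|\leq C|x-y|^{H/2}$ along the geodesic. Its flat length is at most $C|x-y|^{H-\eps}$ by \eqref{R1}. Integrating $f'=e^\Phi F'$ along it,
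\[
\big|f(y)-f(x)-e^{\Phi(z_{xy})}(F(y)-F(x))\big|\leq C|x-y|^{3H/2-\eps}.
\]
This proves the lemma, since $\eps\leq H/4$ and ${\rm Re}\,\Phi$ is bounded.
\end{proof}

\subsection{Induction on scales}

\begin{lemma}\label{scales}
Let $I$ be as in Lemma \ref{compare} and $V=V_{M,M'}\cap I$. Every subset $E'\subset V$ satisfies
\[
\dim E'\leq H\dim f(E')+251\eps .
\]
\end{lemma}

\begin{proof}
Let $n(\rho)$ be the least integer such that, for every disk $B\subset\C$ of radius $\rho^H$, the set $V\cap f^{-1}(B)$ can be covered by $n(\rho)$ arcs of length $\rho$. Let $\rho$ be small and $r=\rho^{4/5}$. A disk $B$ of radius $\rho^H$ lies in a disk of radius $r^H$, so $V\cap f^{-1}(B)$ is covered by $n(r)$ arcs of length $r$.

If $x,y\in V\cap f^{-1}(B)$ lie in the same one of these arcs, Lemma \ref{compare} gives
\[
|F(x)-F(y)|\leq C\rho^H+Cr^{5H/4}\leq C\rho^H .
\]
Fix such an $x$. By the definition of $V_{M,M'}$, used at scale $C\rho$, all such $y$ are covered by $C\rho^{-50\eps}$ arcs of length $\rho$. Thus
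\[
n(\rho)\leq C\rho^{-50\eps}\,n(\rho^{4/5}).
\]
We iterate $O(\log\log(1/\rho))$ times, until the scale is of order one. Since $\sum_{j\geq0}(4/5)^j=5$, this gives $n(\rho)\leq C\rho^{-251\eps}$.

If $q>\dim f(E')$, cover $f(E')$ by disks of radii $\rho_i^H$ with $\sum_i\rho_i^{Hq}$ arbitrarily small. Then $E'$ is covered by $n(\rho_i)$ arcs of length $\rho_i$ for each $i$, and $\sum_in(\rho_i)\rho_i^{Hq+251\eps}\leq C\sum_i\rho_i^{Hq}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorems \ref{kpz} and \ref{main}}
We start with Theorem \ref{kpz}. By Proposition \ref{upper}, $\dim f(E)\leq\dim\iota(E)\leq d$. For the lower bound, we may assume $d>0$. Fix $p\in(0,d)$ and $\eps\in(0,H/4]$. By \eqref{exponents},
\[
\dim E-\frac{\lambda^2}4>\xi(p)-\frac{\lambda^2}4=pH>0 .
\]
Lemma \ref{thick} and Proposition \ref{inj} then show that almost surely
\[
\dim\Big(E\cap\bigcup_{M,M'}V_{M,M'}\Big)\geq pH .
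\]
This event depends only on $G$. Assume that it holds, together with the conclusions of Proposition \ref{mink}, and take any JT metric with $S\cap E=\emptyset$. Cover $\T\setminus S$ by countably many arcs as in Lemma \ref{compare}. Lemma \ref{scales} and the countable stability of the dimension give
\[
pH\leq H\dim f(E)+251\eps .
\]
Letting $\eps\to0$ and then $p\to d$ along sequences proves Theorem \ref{kpz}.

Now apply Theorem \ref{kpz} to all arcs with endpoints at rational angles. Almost surely, $\dim f(I)\geq1/\nu$ for every JT metric and every closed arc $I\subset\T\setminus S$ of positive length. The set $f(I)$ is a $1$-Lipschitz image of $\iota(I)$, and the Hausdorff dimension is at most the lower Minkowski dimension. Together with Proposition \ref{mink}, this proves Theorem \ref{main}. \qed

\section{Special cases}\label{sec:special}

In this section we apply our results to the scaling limit of discrete flat disks, and we show that they stop at $c=0$.

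\subsection{The scaling limit of rectilinear disks}
Let $(g_n)_{n\geq1}$ be independent standard real Gaussians and $X^+(z)={\rm Re}\sum_ng_nz^n/\sqrt n$. Up to a random scale factor, the limit surface of \cite[Theorem 1.1]{Ang} is the upper half-disk with the flat metric
\begin{equation}\label{angmetric}
|1-z^2|^{-1}e^{2X^+(z)}|\dd z|^2 .
\end{equation}

\begin{corollary}\label{corAng}
Almost surely, the developing map of \eqref{angmetric} extends continuously to the open upper half-circle $\T^+$, and it sends every closed arc of positive length in $\T^+$ to a set of Hausdorff dimension $2$.
\end{corollary}

\begin{proof}
We couple $X^+$ and $X$ so that their boundary values differ by a smooth function on $\T^+$. Put $\Lambda_0(x,y)=-\log|x-y|$ and $\Lambda_1(x,y)=-\log|x-\bar y|$. The boundary values of $X^+$ and $X$, and the series $Y=\sum_ng_n\sin(n\theta)/\sqrt n$, have respective covariances
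\[
\tfrac12(\Lambda_0+\Lambda_1),\qquad\tfrac12\Lambda_0,\qquad\tfrac12(\Lambda_0-\Lambda_1).
\]
In the coordinate $s=\tan(\theta/2)>0$ on $\T^+$, $\Lambda_1$ equals $-\log(s+s')$ up to functions of one variable. The same is true of the covariance of the smooth Gaussian process
\[
h(s)=\int_0^\infty(e^{-us}-e^{-u})\,u^{-1/2}\,\dd B(u),
\]
where $B$ is a standard Brownian motion independent of $Y$. As distributions on $\T^+$ modulo constants, $X^+$ thus has the law of $Y+h$, and $X$ has the law of $Y+h/\sqrt2$. This provides the coupling.

The harmonic function $X^+-X$ then extends continuously to $\T^+$, with smooth boundary values. Hence \eqref{angmetric}, viewed on all of $\D$, is a JT metric with $\beta=1$, $K=0$ and $S=\T\setminus\T^+$. Theorem \ref{main} applies.
\end{proof}

\subsection{Beyond the barrier}

\begin{proposition}\label{barrier}
If $0<c<24$, then almost surely $F$ is unbounded in every neighbourhood of every point of $\T$. In particular the flat disk has infinite diameter.
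\end{proposition}

\begin{proof}
Since $\beta>1$, we can choose $\lambda\in(2/\beta,2)$. Under $\P^x$, almost surely $n^{-1}\log a(x_n)\to\beta\lambda/2-1>0$. Apply Lemma \ref{thick} to all arcs with endpoints at rational angles. Almost surely, $a(x_n)\to\infty$ for a dense set of $x\in\T$. Cauchy's estimate $a(z)\leq10\sup_{B_z}|F|$ ends the proof.
\end{proof}

\end{document}
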